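\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ph}{\vec\Phi}
\newcommand{\Ps}{\vec\Psi}
\newcommand{\n}{\vec n}
\newcommand{\w}{\vec w}
\newcommand{\si}{\vec\sigma}
\newcommand{\be}{\vec\beta}
\newcommand{\II}{\vec{\mathbb I}}
\newcommand{\Lg}{\mathscr L_g}
\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathscr T}
\newcommand{\Z}{\mathscr Z}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\mathscr D}
\newcommand{\vol}{d\mathrm{vol}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
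\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Willmore Index of Inverted Minimal Surfaces with Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula for the Willmore Morse index of the inversion of any complete orientable minimal surface of finite total curvature in $\R^3$. The genus, the multiplicities of the ends and the flux are arbitrary. For a surface with $n$ ends and generic flux, the index equals $3n-3$ in every genus. For a sphere with $n\geq2$ catenoid ends, it lies between $3n-\sqrt{8n-7}$ and $3n-3$. Whenever $\sqrt{8n-7}$ is an integer, both values are attained by inversions of a single minimal surface. In each fixed genus, the index for normal variations is $n-O(\sqrt n)$.
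\end{abstract}

\tableofcontents

\section{Introduction}

Min-max constructions for the Willmore energy
\[
W(\Ps)=\int_\Sigma H^2\,\vol,
\]
such as Rivi\`ere's approach to the sphere eversion \cite{riviere}, produce branched Willmore surfaces whose Morse index is bounded by the number of parameters \cite{minmax}. This is a reason to compute the index of the known examples. The main family consists of the inversions of complete minimal surfaces of finite total curvature. By Bryant's theorem \cite{bryant}, it contains all immersed Willmore spheres of $\R^3$, which correspond to minimal surfaces with embedded planar ends.

Let $n$ be the number of ends. When they are embedded and planar, Michelat \cite{indexS3} bounded the index by $n$. In genus zero, Hirsch and M\"ader-Baumdicker \cite{HMB} computed it, and Hirsch, Kusner and M\"ader-Baumdicker \cite{HKM} showed that the value is $n-3$ for $n>1$. Less is known for other ends. The main theorem of \cite{source} allows catenoid ends and any genus. It expresses the index for normal variations as the index of an $n\times n$ matrix, whose entries are not computed, and concludes that this index is at most $n$. The same upper bound is stated there for ends of higher multiplicity. The survey \cite{LMR} records the following expectation.

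\begin{conjecture}[Michelat]
The Willmore index of an inverted minimal surface is linear in the number of ends, for branched surfaces as well as for immersed ones.
\end{conjecture}

We prove an exact linear formula when the flux is generic. For all surfaces of a given genus, we prove that it holds up to an error $O(\sqrt n)$. For spheres we find the optimal error term. In particular, when there is flux, the index is not determined by the minimal surface: it can depend on the centre of inversion.

\section{Main results}

Let $\Sigma$ be a closed connected Riemann surface of genus $\gamma$, and let $M=\Sigma\setminus\{p_1,\dots,p_n\}$. Throughout, $\Ph:M\to\R^3$ is a non-flat complete conformal minimal immersion of finite total curvature. We write $g$ for its metric and $\Lg=\Delta_g-2K_g$ for its Jacobi operator. A \emph{Jacobi field} is a solution of $\Lg f=0$ on $M$. The Gauss map $\n$ extends smoothly to $\Sigma$.

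Let $m_j$ be the multiplicity of the end $p_j$, and let $k_j$ be the local degree of $\n$ at $p_j$. We call the end \emph{planar} if $k_j>m_j$. For an embedded end ($m_j=1$) this is the usual notion, and the other embedded ends are the catenoid ends. We set
\[
n_*=\text{number of non-planar ends},\qquad N=n+2n_*.
\]
The \emph{flux} at $p_j$ is $\be_j=\int\partial_\nu\Ph\,ds$, where the integral is over a small circle around $p_j$ and the conormal $\nu$ points towards $p_j$. One has $\sum_j\be_j=0$.

For $a\notin\Ph(M)$, let $\Ps=\Ps_a=(\Ph-a)/|\Ph-a|^2$ be the inversion with centre $a$, and let $\hat g$ be its metric. The space of \emph{admissible variations} is
\[
\Var(\Ps)=\bigl\{\w\in W^{2,2}_{\mathrm{loc}}(M,\R^3):\ |d\w|_{\hat g}\in L^\infty,\ |\nabla d\w|_{\hat g}\in L^2(\vol_{\hat g})\bigr\}.
\]
Its elements extend continuously to $\Sigma$. For embedded ends it is $W^{2,2}\cap W^{1,\infty}(\Sigma,\R^3)$. We put
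\[
Q_{\Ps}(\w)=D^2W(\Ps)(\w,\w)=\frac{d^2}{dt^2}W(\Ps+t\w)\Big|_{t=0}.
\]
Given a subspace $V\subset(\R^3)^n$, consider the variations with $(\w(p_1),\dots,\w(p_n))\in V$. We denote by $\Ind_W^V(\Ps)$ the largest dimension of a space of such variations on which $Q_{\Ps}$ is negative definite. Two choices of $V$ matter here.
\begin{itemize}
\item For $V=(\R^3)^n$ we obtain the \emph{Morse index} $\Ind_W(\Ps)$.
\item For $V=V_{\mathrm{nor}}=\bigoplus_j\R\,\n(p_j)$ we obtain the \emph{normal index} $\Ind_W^\perp(\Ps)$. For embedded ends, this is the index of the second variation on normal fields $v\,\n_{\Ps}$ with $v\in W^{2,2}(\Sigma)$, which is the setting of \cite[Theorem A]{source}. See Proposition \ref{normal}.
\end{itemize}

Let $\E\subset(\R^3)^n$ be the space of all $x=(x_1,\dots,x_n)$ for which there is a Jacobi field $f$ such that
\begin{equation}\label{defE}
f-\s{x_j}{\n}\in L^2(\vol_g)\quad\text{near }p_j,\qquad 1\leq j\leq n.
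\end{equation}
Thus $f$ translates the $j$-th end by $x_j$. Finally, for $x\in(\R^3)^n$, let
\[
\Lambda_a(x)=\inf\bigl\{Q_{\Ps_a}(\w):\ \w\in\Var(\Ps_a),\ \w(p_j)=x_j\text{ for all }j\bigr\}.
\]

\begin{main}\label{A}
The function $\Lambda_a$ is a quadratic form on $\E$, given by \eqref{explicit}, and equals $-\infty$ outside $\E$. For every subspace $V\subset(\R^3)^n$,
\begin{equation}\label{formula}
\Ind_W^V(\Ps_a)=\dim V-\dim(V\cap\E)+\Ind\bigl(\Lambda_a|_{V\cap\E}\bigr).
\end{equation}
For two centres $a,b$ and $x\in\E$, we have
\begin{equation}\label{centre}
\Lambda_a(x)-\Lambda_b(x)=4\s{a-b}{\vec T(x)},\qquad
\vec T(x)=\sum_{j=1}^n\Bigl(2\s{\be_j}{x_j}\,x_j-|x_j|^2\be_j\Bigr).
\end{equation}
\end{main}

For generic flux, the formula can be evaluated regardless of the genus and of the multiplicities.

\begin{main}\label{B}
For every $n\geq2$, the space $\mathscr B_n=\{\beta\in(\R^3)^n:\sum_j\beta_j=0\}$ contains a set $\mathscr S_n$ of measure zero with the following property. If $\Ph$ has $n$ ends and $(\be_1,\dots,\be_n)\notin\mathscr S_n$, then every inversion of $\Ph$ satisfies
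\[
\Ind_W(\Ps)=3n-3.
\]
If moreover the ends are embedded and $n\geq3$, then $\Ind_W^\perp(\Ps)=n$.
\end{main}

\begin{remark}
For $n\geq5$, almost every element of $\mathscr B_n$ is the flux of a sphere with $n$ catenoid ends \cite{KUY}. The upper bound $n$ of \cite{source} is therefore the generic value of the normal index. It does not hold for the index among all variations.
\end{remark}

The next theorem needs no genericity.

\begin{main}\label{C}
If $\gamma=0$, let $D$ be the largest odd integer such that $D^2\leq\max\{9,\,8n_*-7\}$. If $\gamma\geq1$, let $D=\sqrt{32\gamma n_*}+20\gamma-7$. Then $\Ind_W(\Ps)\geq N-D$. If $n_*\geq1$, then
\[
N-D\leq\Ind_W(\Ps)\leq N-3,\qquad n+2-D\leq\Ind_W^\perp(\Ps)\leq n.
\]
In particular, for a sphere with $n\geq2$ catenoid ends,
\begin{equation}\label{range}
3n-\sqrt{8n-7}\leq\Ind_W(\Ps)\leq3n-3.
\end{equation}
\end{main}

The number $\sqrt{8n-7}$ is an integer exactly when $n=1+\ell(\ell+1)/2$, and it then equals $2\ell+1$. For $\ell=1$ the two sides of \eqref{range} agree. For all larger $\ell$ both are attained.

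\begin{main}\label{Dthm}
Let $\ell\geq2$ and $n=1+\ell(\ell+1)/2$. There exist a complete minimal immersion of genus zero with $n$ ends, all of catenoid type, and two centres $a,b$ such that
\[
\Ind_W(\Ps_a)=3n-\sqrt{8n-7},\qquad\Ind_W(\Ps_b)=3n-3.
\]
\end{main}

\begin{maincor}\label{Ecor}
\textup{(1)} Suppose that $\gamma=0$ and $1\leq n_*\leq3$, with any number of planar ends. Then $\Ind_W(\Ps)=N-3$. The normal index is $n-1$ if the normals at the non-planar ends are all parallel, and $n$ otherwise. For example, an inverted catenoid has index $3$ and normal index $1$.

\textup{(2)} An inverted Costa--Hoffman--Meeks surface of any genus has index $4$ and normal index $2$.
\end{maincor}

\begin{remark}
We do not know whether the dependence on the genus in Theorem \ref{C} is necessary. Also, Theorem \ref{Dthm} concerns $\Ind_W$ only, and we leave open whether $n-\Ind_W^\perp$ is bounded on spheres.
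\end{remark}

\begin{remark}
Several ideas come from earlier work. Computing the second variation on the minimal surface is due to Michelat \cite{indexS3,source}; we derive the formula we need from scratch. The link between negative directions and logarithmically growing Jacobi fields was found for planar ends in \cite{HMB}. The duality between translations of the ends and variations of the flux is that of P\'erez and Ros \cite{PR}; see also \cite{KT}.

The description of bounded Jacobi fields by meromorphic data goes back to Montiel and Ros \cite{MR} and to Ejiri and Kotani \cite{EK}. For a Gauss map of degree $d$ on the sphere, the bound $\sqrt{8d+1}$ on the dimension of the space of these fields is known from twistor theory \cite{ejiri,kotani,karpukhin}. We use Wronskians instead, in the spirit of the Pl\"ucker estimates of \cite{FLPP}. This replaces the degree by the number of non-planar ends and works in every genus.

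The examples of Theorem \ref{Dthm} use the L\'opez--Ros parameter \cite{LR} and small necks, as in \cite{traizet}. Rotation-invariant surfaces with catenoid ends and extra Jacobi fields were studied in \cite{KT}.
\end{remark}

\section{The first two derivatives of the energy}\label{secQ}

\subsection{Notation}

We translate $\Ph$ so that $a=0$, and write $Q=Q_{\Ps}$ and $\Lambda=\Lambda_0$. The scalar product is extended complex bilinearly. The Weierstrass representation reads
\begin{equation}\label{weier}
\Ph=\Re\int\si(G)\,\eta,\qquad \si(y)=\bigl(1-y^2,\,i(1+y^2),\,2y\bigr),\qquad
-2\n=\si'(G)-\frac{2\bar G}{1+|G|^2}\,\si(G).
\end{equation}
In particular $\s{\n}{\si(G)}=0$ and $\s{\n}{\si'(G)}=-2$.

Let $z$ be a coordinate centred at an end of multiplicity $m$. Then $|\Ph|\asymp|z|^{-m}$ and $g\asymp|z|^{-2m-2}|dz|^2$. The metric $\hat g=|\Ph|^{-4}g=e^{2\hat\lambda}|dz|^2$ satisfies
\begin{equation}\label{cone}
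e^{\hat\lambda}\asymp|z|^{m-1},\qquad|\partial_z\hat\lambda|\leq C|z|^{-1}.
\end{equation}
The second fundamental form $\II=\nabla d\Ps$ belongs to $L^2(\vol_{\hat g})$. For its trace-free part this follows from conformal invariance. For its trace it follows from $|H_{\Ps}|=2|\s{\Ph}{\n}|=O(|z|^{1-m}|\log|z||)$. Hence $\Ps\in\Var(\Ps)$.

\subsection{Reduction to variations that translate the ends}

In this subsection norms and covariant derivatives refer to $\hat g$. Give $\Var(\Ps)$ the norm $\|\w\|_\infty+\|d\w\|_\infty+\|\nabla d\w\|_2$. If $\|d\w\|_\infty<1/2$, then $\vec\Xi=\Ps+\w$ has mean curvature $\frac12g_{\vec\Xi}^{ab}\s{\n_{\vec\Xi}}{\nabla_a\nabla_b\vec\Xi}$. Its energy density is therefore quadratic in $\nabla d\vec\Xi$, with coefficients that are smooth functions of $d\vec\Xi$. So $W$ is smooth near $\Ps$ in this Banach space.

Differentiating twice gives $Q(\w)=\int_M\mathfrak q(\w)\,\vol_{\hat g}$, where $\mathfrak q$ is a pointwise quadratic form satisfying
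\begin{equation}\label{density}
|\mathfrak q(\w)|\leq C\Bigl(|\s{\nabla d\w}{\n_{\Ps}}|^2+|\II|\,|d\w|\,|\nabla d\w|+|\II|^2|d\w|^2\Bigr).
\end{equation}
Likewise, the density of $DW(\Ps)(\w)$ is bounded by $C(|\II||\nabla d\w|+|\II|^2|d\w|)$. Both derivatives are thus continuous for the seminorm
\[
[\w]^2=\int_M\Bigl(|\nabla d\w|^2+|\II|^2|d\w|^2\Bigr)\vol_{\hat g}.
\]
Let $\D$ be the space of smooth maps $\Sigma\to\R^3$ that are constant near each $p_j$.

\begin{lemma}\label{dense}
Every $\w\in\Var(\Ps)$ is a limit, for $[\,\cdot\,]$, of elements of $\D$ with the same values at $p_1,\dots,p_n$. Consequently $\Lambda$ and $\Ind_W^V$ can be computed in $\D$.
\end{lemma}

\begin{proof}
Near an end $p$ of multiplicity $m$, put $\varrho=|z|^m$. Then $|\w-\w(p)|\leq C\varrho$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\chi_R=\chi(-R^{-1}\log|z|)$. By \eqref{cone},
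\[
|d\chi_R|\leq\frac C{R\varrho},\qquad|\nabla d\chi_R|\leq\frac C{R\varrho^2},\qquad
\int_{e^{-2R}<|z|<e^{-R}}\varrho^{-2}\,\vol_{\hat g}\leq CR.
\]
The map $\vec e_R=(1-\chi_R)(\w-\w(p))$ is supported in $\{|z|\leq e^{-R}\}$ and has uniformly bounded differential. Therefore
\[
[\vec e_R]^2\leq \frac CR+C\int_{|z|<e^{-R}}\bigl(|\nabla d\w|^2+|\II|^2\bigr)\vol_{\hat g}\longrightarrow0\qquad(R\to\infty).
\]
Subtract $\vec e_R$ from $\w$ at each end, and then mollify on a compact subset of $M$. For the statement on indices, approximate a basis of a finite-dimensional negative subspace.
\end{proof}

\subsection{The variation formulas}

For $\w\in\D$, define
\[
u=\bigl\langle|\Ph|^2\w-2\s{\Ph}{\w}\Ph,\ \n\bigr\rangle=|\Ph|^2\s{\w}{\n_{\Ps}}.
\]
This is the normal speed of the inversion of $\Ps+t\w$ at $t=0$.

\begin{prop}\label{variation}
Let $\w\in\D$ and $x_j=\w(p_j)$. Let $\Omega$ be the complement of small discs $B_j\ni p_j$ such that $\w$ is constant near each $\overline B_j$. Then
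\begin{align}
DW(\Ps)(\w)&=-2\sum_{j}\s{x_j}{\be_j},\label{first}\\
Q(\w)&=\frac12\int_\Omega(\Lg u)^2\,\vol_g+\sum_j\int_{\partial B_j}\partial_\nu\Bigl(4\s{x_j}{\Ph}^2-2|x_j|^2|\Ph|^2\Bigr)ds.\label{second}
\end{align}
Moreover $\Lg u=4\s{x_j}{\n}$ on $B_j\setminus\{p_j\}$, and \eqref{first} holds for all $\w\in\Var(\Ps)$.
\end{prop}

\begin{proof}
Let $\Ph_t$ be the inversion of $\Ps+t\w$ on $\Omega$, and let $g_t$ be its metric. Near $\overline B_j$ the map $\Ps+t\w$ is a translate of $\Ps$. So neither its energy on $B_j$ nor its geodesic curvature on $\partial B_j$ depends on $t$. The conformal invariance of $(H^2-K)\vol$ and the Gauss--Bonnet formula give
\[
W(\Ps+t\w)=\text{const}+\int_\Omega H_{\Ph_t}^2\,\vol_{g_t}+\int_{\partial\Omega}k_{g_t}\,ds_{g_t}.
\]
We have $H_{\Ph_t}=\frac t2\Lg u+O(t^2)$. Near $\partial B_j$ we have $g_t=e^{2\omega_t}g$, where
\[
\omega_t=-\log\bigl(1+2t\s{x_j}{\Ph}+t^2|x_j|^2|\Ph|^2\bigr).
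\]
Hence $k_{g_t}ds_{g_t}=(k_g+\partial_\nu\omega_t)\,ds$. Differentiating at $t=0$ yields \eqref{first} and \eqref{second}. Lemma \ref{dense} extends \eqref{first} to $\Var(\Ps)$.

On $B_j$ we have $u=|\Ph|^2\s{x_j}{\n}-2\s{x_j}{\Ph}\s{\Ph}{\n}$. The functions $\s{x_j}{\n}$ and $\s{\Ph}{\n}$ are Jacobi fields, $\Ph$ is harmonic, and $\Delta_g|\Ph|^2=4$. Thus
\[
\Lg u=4\s{x_j}{\n}+4\s{d\n(\Ph^\top)}{x_j^\top}-4\s{d\n(x_j^\top)}{\Ph^\top}=4\s{x_j}{\n},
\]
because $d\n$ is symmetric.
\end{proof}

By \eqref{first}, the first derivative of $W$ at $\Ps$ vanishes only when there is no flux. This is why the second derivative can depend on the centre.

\section{Decomposition of the second derivative}

\subsection{Proof of Theorem \ref{A}}

\textbf{Step 1: the dependence on the end values.}
Fix cutoff functions $\chi_j$ with disjoint supports such that $\chi_j=1$ near $p_j$. Let $\w_x=\sum_j\chi_jx_j$, let $u_x$ be the corresponding normal speed, and let $q(x)=Q(\w_x)$.

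If $\w\in\D$ has end values $x$, then $u=u_x+\varphi$ with $\varphi\in C_c^\infty(M)$, and every $\varphi$ arises in this way. Put $h=\Lg\varphi$. By \eqref{second},
\begin{equation}\label{split}
Q(\w)=\frac12\|h\|^2+I_x(h)+q(x),\qquad I_x(h)=\int_Mh\,\Lg u_x\,\vol_g.
\end{equation}
Here the norm is that of $L^2(\vol_g)$, and $h$ ranges over $\mathscr H=\Lg C_c^\infty(M)$.

\textbf{Step 2: the infimum.}
The functional $I_x$ is bounded on $\mathscr H$ if and only if there is $\kappa\in L^2(\vol_g)$ such that
\[
\int_M(\Lg u_x-\kappa)\,\Lg\varphi\,\vol_g=0\qquad\text{for all }\varphi\in C_c^\infty(M).
\]
By elliptic regularity, this says that $f=\frac14(\Lg u_x-\kappa)$ is a Jacobi field. Since $\Lg u_x=4\s{x_j}{\n}$ near $p_j$, the condition $\kappa\in L^2$ is exactly \eqref{defE}. Hence $I_x$ is bounded if and only if $x\in\E$.

For $x\notin\E$, \eqref{split} gives $\Lambda(x)=-\infty$. For $x\in\E$, let $\kappa_x\in\overline{\mathscr H}$ represent $I_x$. It depends linearly on $x$, and it has the least norm among the functions $\kappa$ above. Completing the square gives
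\begin{equation}\label{explicit}
\Lambda(x)=q(x)-\frac12\|\kappa_x\|^2=Q(\w_x)-\frac12\min_f\int_M(\Lg u_x-4f)^2\,\vol_g,
\end{equation}
where $f$ runs over the Jacobi fields satisfying \eqref{defE}. This is a quadratic form on $\E$.

\textbf{Step 3: the index.}
Write $V=V'\oplus(V\cap\E)$, and accordingly $x=x'+e$. For $h\in\mathscr H$, let $\xi_h\in V'^*$ be the linear form $x'\mapsto I_{x'}(h)$.

The pairs $(h,\xi_h)$ are dense in $\overline{\mathscr H}\times V'^*$. Indeed, if $(\kappa,x')\in\overline{\mathscr H}\times V'$ annihilates them, then $I_{x'}$ is bounded. So $x'=0$, and then $\kappa=0$.

By \eqref{split}, $Q$ is therefore the pull-back, under a linear map with dense image, of the continuous form
\[
\frac12\|h\|^2+\s{\kappa_e}{h}+\xi(x')+q(x'+e)
=\frac12\|h+\kappa_e\|^2+\Lambda(e)+\tilde\xi(x')
\]
on $\overline{\mathscr H}\times V'^*\times V'\times(V\cap\E)$. Here $\tilde\xi=\xi+q(x'+2e,\,\cdot\,)$, with $q(\cdot,\cdot)$ the polar form of $q$. Such a pull-back does not change the index.

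The variables $h+\kappa_e$, $\tilde\xi$, $x'$ and $e$ are independent, and the form $\tilde\xi(x')$ on $V'^*\times V'$ has index $\dim V'$. This proves \eqref{formula}.

\textbf{Step 4: change of centre.}
We may assume $b=0$. Then $\Ps_a=\Theta\circ\Ps$, where
\[
\Theta(y)=\frac{y-|y|^2a}{1-2\s ay+|a|^2|y|^2}=y+2\s ayy-|y|^2a+O(|y|^3)
\]
is a conformal diffeomorphism near $\Ps(\Sigma)$. The metrics of $\Ps$ and $\Ps_a$ differ by a bounded conformal factor with bounded gradient. Hence $\Var(\Ps_a)=\Var(\Ps)$, with equivalent norms.

For $\w\in\D$, the path $\vec\Xi_t=\Theta(\Ps+t\w)$ is smooth in this space. We have $W(\vec\Xi_t)=W(\Ps+t\w)$. Indeed, the forms $(H^2-K)\vol$ agree, while the forms $K\vol$ differ by the Laplacian of a function with bounded gradient. That Laplacian has integral zero, because the circles around the $p_j$ have length tending to zero.

Differentiating twice gives
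\[
Q_{\Ps}(\w)=Q_{\Ps_a}(\partial_t\vec\Xi)+DW(\Ps_a)(\partial_t^2\vec\Xi).
\]
At $p_j$ we have $\partial_t\vec\Xi=x_j$ and $\partial_t^2\vec\Xi=4\s a{x_j}x_j-2|x_j|^2a$. By \eqref{first}, the last term is $-4\s a{\vec T(x)}$. Taking the infimum over $\w$ gives $\Lambda_a(x)\leq\Lambda_0(x)+4\s a{\vec T(x)}$. Exchanging the two centres gives the reverse inequality. \qed

\subsection{Trivial end values}

Let $\T=\{(c,\dots,c):c\in\R^3\}$. Let $\Z$ be the space of all $x$ such that $x_j=0$ at the non-planar ends and $x_j\perp\n(p_j)$ at the planar ends. Then $\dim\Z=3n-N$.

For $x_j\neq0$, the function $\s{x_j}{\n}$ vanishes at $p_j$ only if $x_j\perp\n(p_j)$, and it then vanishes to order exactly $k_j$. Thus $\Z$ is the set of $x$ for which $f=0$ satisfies \eqref{defE}. In particular $\T+\Z\subset\E$.

\begin{lemma}\label{trivial}
Planar ends have zero flux, and $\Lambda\geq0$ on $\T+\Z$.
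\end{lemma}

\begin{proof}
Consider a planar end $p$ of multiplicity $m$, and rotate so that $G(p)=0$. Then $\eta$ has a pole of order $m+1$, the form $G\eta$ is holomorphic at $p$, and $G^2\eta=O(z^{m+1})\,dz$. The function
\[
\Phi_1-i\Phi_2=\int\eta-\overline{\int G^2\eta}
\]
is single-valued, so $\eta$ has no residue. Hence the flux vanishes. In a suitable coordinate, $\Phi_1-i\Phi_2=z^{-m}+O(|z|^{m+2})$ with an antiholomorphic remainder, and $\Phi_3$ is smooth. For a horizontal vector $y\in\C\times\{0\}$, we get
\[
4\s y{\Ph}^2-2|y|^2|\Ph|^2=2\Re\bigl(y^2(\Phi_1-i\Phi_2)^2\bigr)-2|y|^2\Phi_3^2=2\Re(y^2z^{-2m})+\psi,
\]
where $\partial_z\psi$ is bounded. The corresponding boundary term of \eqref{second} on $\{|z|=\varepsilon\}$ is therefore $O(\varepsilon)$.

Letting $\varepsilon\to0$, we find $Q(\w)\geq0$ whenever $\w\in\D$ has end values in $\Z$. Finally, adding a constant to $\w$ does not change $Q(\w)$.
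\end{proof}

\section{Jacobi fields and variations of the flux}

In a conformal coordinate, the Jacobi equation is $\Delta f+|\nabla\n|^2f=0$. Its potential is smooth on all of $\Sigma$.

\begin{lemma}\label{jet}
A Jacobi field satisfies \eqref{defE} if and only if it extends smoothly to $\Sigma$ and $f=\s{x_j}{\n}+O(|z|^{m_j+1})$ at each $p_j$.
\end{lemma}

\begin{proof}
Put $\tilde f=f-\s{x_j}{\n}$. Condition \eqref{defE} says that $\tilde f^2|z|^{-2m_j-2}$ is integrable near $0$. Interior estimates on discs of radius $|z|/2$ then give $\tilde f=o(|z|^{m_j})$. So the singularity is removable, and Taylor's formula gives $\tilde f=O(|z|^{m_j+1})$. The converse is clear.
\end{proof}

\begin{lemma}\label{duality}
Let $\Ph_t:M\to\R^3$ be a smooth family of minimal immersions with $\Ph_0=\Ph$ and fluxes $\be_j(t)$. Suppose that the normal speed $J$ at $t=0$ satisfies $J=O(|z|^{-m_j})$ and $\partial_zJ=O(|z|^{-m_j-1})$ at each $p_j$. Then
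\[
\sum_j\s{x_j}{\be_j'(0)}=0\qquad\text{for all }x\in\E.
\]
\end{lemma}

\begin{proof}
With the appropriate orientation, $\be_j$ is the integral of the closed form $d\Ph\times\n$ over $\partial B_j$. The tangential part of the variation does not change this integral. The normal part changes $\Ph$ by $J\n$ and $\n$ by $-\nabla J$. Since $d\n$ is symmetric and trace-free, this gives
\[
\be_j'(0)=\int_{\partial B_j}\bigl(J\,d\n\times\n-d\Ph\times\nabla J\bigr)=\int_{\partial B_j}\bigl(\n\,\partial_\nu J-J\,\partial_\nu\n\bigr)ds.
\]
Let $f$ satisfy \eqref{defE}, and take $B_j=\{|z|<\varepsilon\}$. Both $f$ and $J$ are Jacobi fields. Green's formula and Lemma \ref{jet} yield
\[
0=\sum_j\int_{\partial B_j}(f\,\partial_\nu J-J\,\partial_\nu f)\,ds=\sum_j\s{x_j}{\be_j'(0)}+O(\varepsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $\gamma$ and $m_1,\dots,m_n$. Consider the Teichm\"uller space of surfaces of genus $\gamma$ with $n$ marked points, which is a point if $(\gamma,n)=(0,2)$. The $\C^3$-valued meromorphic forms $\alpha$ with poles of order at most $m_j+1$ at the $p_j$, and no other poles, make up a holomorphic vector bundle over it.

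The Weierstrass forms of our minimal surfaces are characterised by two kinds of conditions. First, $\alpha$ has no zeros and its poles have order exactly $m_j+1$; these conditions are open. Second, $\s\alpha\alpha=0$ and all periods of $\Re\alpha$ vanish; these are real-analytic equations. The solution set is thus a countable union of smooth submanifolds. On each of them, the flux $\be_j=-2\pi\Res_{p_j}\alpha$ defines a smooth map to $\mathscr B_n$.

Let $\mathscr S_n$ be the union of the sets of critical values of these maps, over all $\gamma$ and all multiplicities. By Sard's theorem it has measure zero. For $n\geq3$, add to $\mathscr S_n$ the null set of configurations of $n$ parallel vectors.

Suppose that the flux of $\Ph$ is not in $\mathscr S_n$. Then every element of $\mathscr B_n$ is the derivative of the flux along some smooth path $\alpha_t$. Trivialise the family of surfaces along this path, using holomorphic coordinates centred at the $p_j$. Near $p_j$, the map $\Ph_t=\Re\int\alpha_t$ is a real vector times $\log|z|$ plus the real part of a meromorphic map with a pole of order $m_j$, both smooth in $t$. So Lemma \ref{duality} applies, and shows that $\E\subset\mathscr B_n^\perp=\T$.

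Hence $\E=\T$, and $\Lambda\geq0$ on $\E$. Formula \eqref{formula} gives $\Ind_W=3n-3$. If the ends are embedded, then $\be_j$ is parallel to $\n(p_j)$. For $n\geq3$ these normals are then not all parallel. So $V_{\mathrm{nor}}\cap\T=0$ and $\Ind_W^\perp=n$.
\end{proof}

\section{Index estimates for arbitrary ends}

Let $\K$ be the space of Jacobi fields satisfying \eqref{defE} for some $x$. Such a field determines $x$ modulo $\Z$, so
\begin{equation}\label{EK}
\dim(\E/\Z)\leq\dim\K.
\end{equation}
The aim of this section is the following estimate, with $D$ as in Theorem \ref{C}.

\begin{prop}\label{dimK}
We have $\dim\K\leq D$.
\end{prop}

\subsection{Meromorphic functions associated with Jacobi fields}

After a rotation, $G$ has $d$ simple poles, none of which is an end, and no other poles. The form $\eta$ has double zeros at these points and poles of order $m_j+1$ at the ends. Thus
\begin{equation}\label{JM}
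2d=\sum_j(m_j+1)+2\gamma-2.
\end{equation}
Let $\mathscr F$ be the complex vector space of meromorphic functions $F$ on $\Sigma$ such that:
\begin{itemize}
\item[(i)] $F$ has at most simple poles, located at the poles of $G$;
\item[(ii)] $F\,dG=dU$ for some meromorphic function $U$ on $\Sigma$;
\item[(iii)] at each $p_j$, there are constants $c,c'$ with $F=c+c'G+O(z^{m_j+1})$.
\end{itemize}
It contains $1$ and $G$. Write $\dim_\C\mathscr F=\delta+2$.

\begin{lemma}\label{KF}
We have $\dim\K\leq6\gamma+2\delta+3$.
\end{lemma}

\begin{proof}
For $f\in\K$, consider the $\R^3$-valued form
\[
\theta_f=*(f\,d\n-\n\,df)=-i(f\,\partial\n-\n\,\partial f)+i(f\,\bar\partial\n-\n\,\bar\partial f).
\]
It is smooth on $\Sigma$. It is closed, because $f$ and the components of $\n$ solve the same equation. It is therefore exact for all $f$ in a subspace $\K'\subset\K$ of codimension at most $6\gamma$. For $f\in\K'$, write $\theta_f=d\vec Y$ and set
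\[
U=\frac i2\s{\vec Y}{\si(G)},\qquad F=f+\frac i2\s{\vec Y}{\si'(G)}.
\]
Differentiating $\s{\n}{\si(G)}=0$ gives $\s{\bar\partial\n}{\si(G)}=0$ and $\s{\partial\n}{\si(G)}=2\,dG$. It follows that $\bar\partial U=0$ and $\partial U=F\,dG$. So $U$ and $F$ are meromorphic and (ii) holds. The defining formula for $F$ gives (i).

We now check (iii). The construction is local and linear in $(f,\vec Y)$. For $f=\s x{\n}$, we have $f\,d\n-\n\,df=x\times(d\n\times\n)$. As $\n$ is conformal, $\vec Y=\pm x\times\n+\text{const}$. Since $\n\times\si(G)=\pm i\si(G)$, the function $U$ is then a quadratic polynomial in $G$, and $F\in\C+\C G$. For $f=O(|z|^{m_j+1})$, we have $\vec Y=\vec Y(p_j)+O(|z|^{m_j+1})$, which again gives (iii). By Lemma \ref{jet}, these two cases suffice. Thus $F\in\mathscr F$.

By \eqref{weier}, $f$ is recovered from $U$ as
\begin{equation}\label{support}
f=\Re\left(\frac{dU}{dG}-\frac{2\bar G\,U}{1+|G|^2}\right).
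\end{equation}
The meromorphic functions $U$ with $dU/dG\in\mathscr F$ form a space of real dimension $2\delta+6$. The right-hand side of \eqref{support} vanishes for $U=i\s c{\si(G)}$ with $c\in\R^3$. Hence $\dim\K'\leq2\delta+3$.
\end{proof}

\subsection{A Wronskian estimate}

\begin{lemma}\label{wronski}
For every integer $r$ with $1\leq r\leq\delta$,
\begin{equation}\label{plucker}
r(\delta-r)\leq2n_*+(\gamma-1)(r^2+3r+4).
\end{equation}
\end{lemma}

\begin{proof}
Choose $o\in M$ which is neither a pole nor a branch point of $G$. The orders at $o$ of the non-zero elements of $\mathscr F$ are $0<1<b_2<\dots<b_{\delta+1}$, with $b_i\geq i$. Let $\mathscr F'$ be spanned by $1$, $G$, and $r$ functions having the $r$ largest of these orders.

The Wronskian of a basis of $\mathscr F'$ is a non-zero meromorphic section of $K_\Sigma^{(r+1)(r+2)/2}$. Its divisor has degree $(r+1)(r+2)(\gamma-1)$. At a point where the orders of $\mathscr F'$ are $a_0<\dots<a_{r+1}$, it has order $\sum_i(a_i-i)$. We bound this number from below at each point.
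\begin{itemize}
\item At $o$, it is at least $r(\delta-r)$.
\item At a pole of $G$, use the coordinate $\zeta=1/G$. Since $F\,dG$ has no residue, the coefficient of $\zeta$ in $F$ vanishes. So $a_0\geq-1$ and no $a_i$ equals $1$. The order is at least $-2$.
\item At a non-planar end, (iii) shows that $a_0=0$, $a_1=k_j$ and $a_2\geq m_j+1$. The order is at least $r(m_j-1)\geq(m_j+1)-2$.
\item At a planar end, (iii) shows that $a_0=0$ and $a_1\geq m_j+1$. The order is at least $(r+1)m_j\geq m_j+1$.
\item At all other points, the order is non-negative.
\end{itemize}
Summing and using \eqref{JM}, we obtain
\[
(r+1)(r+2)(\gamma-1)\geq r(\delta-r)-2d+\sum_j(m_j+1)-2n_*=r(\delta-r)-2(\gamma-1)-2n_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimK}]
Let $\gamma=0$. If $\delta\geq1$, then \eqref{plucker} with $r=\delta$ reads $\delta^2+3\delta+4\leq2n_*$, that is, $(2\delta+3)^2\leq8n_*-7$. So $2\delta+3\leq D$, and this also holds for $\delta=0$.

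Let $\gamma\geq1$. Dividing \eqref{plucker} by $r$ gives
\[
\delta\leq\gamma r+3(\gamma-1)+\frac{2n_*+4(\gamma-1)}r.
\]
This is trivially true for $r>\delta$ as well. With $r=\lfloor\sqrt{2n_*/\gamma}\rfloor+2$, it gives $\delta\leq\sqrt{8\gamma n_*}+7\gamma-5$.

In both cases, Lemma \ref{KF} concludes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{Ecor}}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{formula}, \eqref{EK} and Proposition \ref{dimK},
\[
\Ind_W(\Ps)\geq3n-\dim\E=N-\dim(\E/\Z)\geq N-D.
\]
Suppose now that some end, say $p_1$, is not planar. Then $\T\cap\Z=0$. Lemma \ref{trivial} and \eqref{formula} give
\[
\Ind_W(\Ps)\leq3n-\dim(\T+\Z)=N-3.
\]
The component of $x_1$ orthogonal to $\n(p_1)$ defines a map from $\E/\Z$ onto a plane. The space $V_{\mathrm{nor}}\cap\E$ injects into the kernel of this map, so its dimension is at most $D-2$. The bounds on $\Ind_W^\perp$ now follow from \eqref{formula}.
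\end{proof}

\begin{proof}[Proof of Corollary \ref{Ecor}]
Suppose that $n_*\geq1$ and $\E=\T\oplus\Z$. By Lemma \ref{trivial}, the last term of \eqref{formula} vanishes, so $\Ind_W=N-3$. The space $V_{\mathrm{nor}}\cap\E$ is isomorphic to the space of vectors parallel to $\n(p_j)$ at all non-planar ends. This gives the stated values of the normal index. It remains to check that $\E=\T\oplus\Z$ in both cases.

In case (1) we have $D=3$, so this follows from \eqref{EK} and Proposition \ref{dimK}.

In case (2) there are two catenoid ends and one planar end, all horizontal, so $N=7$. By Nayatani \cite{nayatani} and Morabito \cite{morabito}, the bounded Jacobi fields form a space of dimension four. It is spanned by the components of $\n$ and by the field $f_0$ of rotations about the vertical symmetry axis. The field $f_0$ is invariant under a rotation of order $\gamma+1\geq2$ and odd under a reflection, and both symmetries fix each end. Hence $f_0=O(|z|^2)$ at each end, and $f_0$ contributes nothing to $\E/\Z$.
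\end{proof}

\section{Spheres with extremal index}

We prove Theorem \ref{Dthm}. Fix $\ell\geq2$, and let $k$ be the odd one of the numbers $\ell+1$ and $\ell+2$. Put $\omega=e^{2\pi i/k}$. The surfaces will resemble a plane with $\ell(\ell+1)/2$ small half-catenoids attached on one side.

\subsection{A degenerate configuration of points}

Let $\mathscr P\subset\C$ be a finite set with weights $c_q>0$. For $\xi\in\C^{\mathscr P}$, set
\[
G_0=\sum_{q\in\mathscr P}\frac{c_q}{z-q},\qquad F_\xi=\sum_{q\in\mathscr P}\frac{c_q\xi_q}{z-q},\qquad
\mathscr X=\{\xi:\ F_\xi\,dG_0\text{ has no residues}\}.
\]
Computing the residues shows that $\mathscr X$ is the kernel of the symmetric bilinear form
\[
B(\xi,\xi')=\sum_q\xi_q\Res_q(F_{\xi'}\,dG_0)=-\frac12\sum_{q\neq q'}c_qc_{q'}\frac{(\xi_q-\xi_{q'})(\xi'_q-\xi'_{q'})}{(q-q')^2}.
\]
In particular $\mathscr X$ contains the constants.

\begin{lemma}\label{config}
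There is a weighted set $\mathscr P$ of $\ell(\ell+1)/2$ points with $\dim_\C\mathscr X\geq\ell$. It is a union of orbits of points of $[0,\infty)$ under multiplication by $\omega$, and its weights are positive and constant on each orbit.
\end{lemma}

\begin{proof}
\textbf{Step 1: the ansatz.}
Let $r=(k-1)/2$. For small $\varepsilon>0$ and $1\leq i\leq r$, put $R_i=\varepsilon^{-i}$, except that $R_1=0$ when $\ell$ is odd. Let $\mathscr P$ be the union of the orbits of the $R_i$. It has $kr$ points for even $\ell$ and $1+k(r-1)$ points for odd $\ell$. Both numbers equal $\ell(\ell+1)/2$.

Give the $i$-th orbit total weight $b_i$, with $b_1=1$. Then
\[
G_0=\sum_{i=1}^rb_iG_i,\qquad G_i=\frac{z^{k-1}}{z^k-R_i^k}.
\]

\textbf{Step 2: splitting by symmetry.}
Let $\mathscr C_s=\{\xi:\xi_{\omega q}=\omega^{s+1}\xi_q\}$. Then $B(\mathscr C_s,\mathscr C_{s'})=0$ unless $s+s'\equiv0\pmod k$. The constants lie in $\mathscr C_{k-1}$.

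For $2\leq s\leq k-2$, the functions $F_\xi$ with $\xi\in\mathscr C_s$ have the basis
\[
F_{i,s}=\frac{(z/R_i)^s}{(z/R_i)^k-1},\qquad R_i\neq0.
\]
Up to non-zero factors on its rows, the matrix of the pairing of $\mathscr C_{k-s}$ with $\mathscr C_s$ is
\[
M^s_{il}=R_i\Res_{R_i}(F_{l,s}\,dG_0).
\]
If $\det M^s=0$, then $\mathscr X$ meets both $\mathscr C_s$ and $\mathscr C_{k-s}$ non-trivially.

\textbf{Step 3: the matrices.}
With $z=e^v$ we have
\[
\frac{z^s}{z^k-1}=\frac{e^{(s-k/2)v}}{2\sinh(kv/2)}
=\frac1k\left(\frac1v+s-\frac k2+\Bigl(\frac{(s-k/2)^2}2-\frac{k^2}{24}\Bigr)v+O(v^2)\right).
\]
Hence
\[
\Res_1\left(\frac{z^s}{z^k-1}\,d\frac{z^{k-1}}{z^k-1}\right)=\frac{\mu_s}{2k^2},\qquad\mu_s=(s-1)(k-1-s).
\]
It follows that
\[
M^s_{ii}=\frac{b_i\mu_s}{2k^2}+\frac1k\sum_{l\neq i}b_lR_i^2G_l'(R_i),\qquad
M^s_{il}=-\frac{b_i}kR_iF_{l,s}'(R_i)\quad(l\neq i).
\]
These entries are real, linear in $b$, and rational in $\varepsilon$. As $\varepsilon\to0$, the off-diagonal entries tend to $0$. Also $R_i^2G_l'(R_i)$ tends to $-1$ for $l<i$ and to $0$ for $l>i$. So $M^s$ extends analytically to $\varepsilon=0$, where it is diagonal with entries
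\[
\frac1{2k^2}\Bigl(b_i\mu_s-2k\sum_{l<i}b_l\Bigr).
\]

\textbf{Step 4: choice of the weights.}
We have $0=\mu_1<\mu_2<\dots<\mu_r$. Define positive numbers $b_2,\dots,b_r$ recursively by $b_i\mu_i=2k\sum_{l<i}b_l$. At $\varepsilon=0$, the diagonal entries of $M^s$ become $b_i(\mu_s-\mu_i)/(2k^2)$. For $2\leq s\leq r$, exactly one of them vanishes, namely the one with $i=s$.

Thus $\det M^2,\dots,\det M^r$ vanish at this point. Their Jacobian matrix with respect to $(b_2,\dots,b_r)$ is triangular with non-zero diagonal. By the implicit function theorem, for small $\varepsilon>0$ there are positive weights for which all these determinants vanish. (If $r=1$ there is nothing to solve.)

Then $\mathscr X$ meets $\mathscr C_s$ non-trivially for $2\leq s\leq k-1$. For odd $\ell$, this gives $\dim\mathscr X\geq k-2=\ell$. For even $\ell$, the spaces $\mathscr C_1$ and $\mathscr C_{k-1}$ both have dimension $r$, and their pairing is degenerate because of the constants. So $\mathscr X$ also meets $\mathscr C_1$, and $\dim\mathscr X\geq k-1=\ell$.
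\end{proof}

\subsection{The period problem}

We fix this configuration. All error terms below refer to the limit $\rho\to0$.

\begin{lemma}\label{surface}
For small $\rho>0$, there is a complete minimal immersion of genus zero with Gauss map $G=\rho G_0$. Its ends are $\infty$ and points $p(q)=q+O(\rho^2)$, $q\in\mathscr P$. They are all of catenoid type, and the flux at $p(q)$ is
\begin{equation}\label{fluxq}
\be_q=-4\pi\rho\,c_q\,\vec e_3+O(\rho^2).
\end{equation}
\end{lemma}

\begin{proof}
For $R_i\neq0$, let $\tau_i$ be a real number close to $R_i$, and put $p(\omega^lR_i)=\omega^l\tau_i$. If $0\in\mathscr P$, put $p(0)=0$. Define the real polynomials
\[
S=\prod_q(z-q),\qquad A=SG_0,\qquad\Pi=\prod_q(z-p(q)),
\]
and let $\eta=S^2\Pi^{-2}dz$. Then
\[
\si(G)\eta=\bigl(S^2-\rho^2A^2,\ i(S^2+\rho^2A^2),\ 2\rho AS\bigr)\frac{dz}{\Pi^2}.
\]
Since $A$ and $S$ have no common zero, this form has no zeros. It has double poles at the $p(q)$ and at $\infty$. It therefore defines a complete minimal immersion with embedded ends as soon as its residues are real.

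Under $z\mapsto\omega z$, the data $G$ and $\eta$ are multiplied by $\omega^{-1}$ and $\omega$. So $\si(G)\eta$ changes by a non-trivial real rotation about the vertical axis. The residue at $0$ is therefore vertical, hence real. By symmetry and the residue theorem, it remains to treat the points $\tau_i$.

Put $\Pi_q=\Pi/(z-p(q))$, $s_1=\rho A/\Pi_q$ and $s_2=S/\Pi_q$. The residue at $p(q)$ is
\begin{equation}\label{residue}
\bigl(s_2^2-s_1^2,\ i(s_2^2+s_1^2),\ 2s_1s_2\bigr)'(p(q)).
\end{equation}
For $q=R_i$, it is real if and only if $(s_1^2+s_2^2)'(\tau_i)=0$. This is one real equation for each $\tau_i$, analytic in $(\rho^2,\tau)$. At $\rho=0$, its left-hand side is $2(\tau_i-R_i)+O(|\tau-R|^2)$. The implicit function theorem gives a solution with $\tau_i=R_i+O(\rho^2)$.

At $p(q)$ we then have
\[
s_1=\rho c_q+O(\rho^3),\qquad s_1'=O(\rho),\qquad s_2=O(\rho^2),\qquad s_2'=1+O(\rho^2).
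\]
Multiplying \eqref{residue} by $-2\pi$ gives \eqref{fluxq}. As the weights are positive, neither the $\be_q$ nor $\be_\infty=-\sum_q\be_q$ vanish. By Lemma \ref{trivial}, no end is planar.
\end{proof}

\subsection{Proof of Theorem \ref{Dthm}}

We use the surface of Lemma \ref{surface}, which has $n=1+\ell(\ell+1)/2$ ends.

\textbf{Step 1: Jacobi fields.}
Let $\mathscr X_0=\{\xi\in\mathscr X:\sum_qc_q\xi_q=0\}$. Its complex dimension is at least $\ell-1$. For $\xi\in\mathscr X_0$, let $U_0$ be the rational primitive of $F_\xi\,dG_0$ that vanishes at $\infty$. Define rational functions, independent of $\rho$, by
\[
\alpha_2=\frac12\frac{dF_\xi}{dG_0},\qquad\alpha_1=F_\xi-2\alpha_2G_0,\qquad\alpha_0=U_0-\alpha_1G_0-\alpha_2G_0^2.
\]
They satisfy $d\alpha_1=-2G_0\,d\alpha_2$ and $d\alpha_0=G_0^2\,d\alpha_2$.

All three vanish at $\infty$, because there $F_\xi=O(z^{-2})$ and $G_0$ has a simple zero. At $q\in\mathscr P$, use the coordinate $\zeta=1/G_0$. The absence of residue means that $F_\xi=\xi_q\zeta^{-1}+\text{const}+O(\zeta^2)$. Hence $\alpha_2=\xi_q/2+O(\zeta^3)$, and all three functions are holomorphic near $q$. Set
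\[
\vec X=\Re\bigl(\alpha_2-\rho^2\alpha_0,\ i(\alpha_2+\rho^2\alpha_0),\ -\rho\alpha_1\bigr),\qquad f=\s{\vec X}{\n}.
\]
Then $f$ is smooth near $\mathscr P$. By \eqref{weier}, $f$ is also given by \eqref{support} with $U=\rho^2U_0$ and $dU/dG=\rho F_\xi$. This second expression is smooth away from $\mathscr P$. Where $G$ is a local coordinate, differentiating it gives
\[
\partial_G\partial_{\bar G}f=-\frac{2f}{(1+|G|^2)^2},
\]
which is the Jacobi equation. So $f$ is a Jacobi field that is smooth on the whole sphere.

\textbf{Step 2: their end values.}
We have $d\vec X=\Re(\si(G)\,d\alpha_2)$, so $df=\s{\vec X}{d\n}$. Thus $f=\s{\vec X(p)}{\n}+O(|z|^2)$ in a coordinate centred at any end $p$. By Lemma \ref{jet}, we obtain a real-linear map $\xi\mapsto x(\xi)$ from $\mathscr X_0$ to $\E$, with
\[
x_\infty=0,\qquad x_q=\tfrac12(\Re\xi_q,\,-\Im\xi_q,\,0)+O(\rho|\xi|).
\]
For small $\rho$ this map is injective, and its image $\E_0$ meets $\T$ trivially. So $\dim(\T\oplus\E_0)\geq2\ell+1$. On the other hand $\Z=0$, so \eqref{EK} and Proposition \ref{dimK} give $\dim\E\leq\sqrt{8n-7}=2\ell+1$. Therefore
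\[
\E=\T\oplus\E_0,\qquad\dim\E_0=2\ell-2.
\]

\textbf{Step 3: choice of the centres.}
By \eqref{fluxq},
\[
\s{\vec e_3}{\vec T(x(\xi))}=\pi\rho\sum_qc_q|\xi_q|^2+O(\rho^2|\xi|^2).
\]
Fix $\rho$ so small that this form is positive definite on $\E_0$. Fix also a centre $a_0$, and consider the forms
\[
\Lambda_{a_0}+4\s{a-a_0}{\vec T},\qquad a\in\R^3,
\]
on $\E_0$. For $a=a_0+t\vec e_3$, the form is positive definite when $t\gg0$ and negative definite when $t\ll0$. Both conditions are open in $a$, and $\Ph(M)$ has measure zero. By \eqref{centre}, there are thus centres $a,b\notin\Ph(M)$ with $\Lambda_a>0$ and $\Lambda_b<0$ on $\E_0$.

Both forms are unchanged by adding an element of $\T$. So their indices on $\E$ are $0$ and $2\ell-2$. Formula \eqref{formula} gives
\[
\Ind_W(\Ps_a)=3n-(2\ell+1),\qquad\Ind_W(\Ps_b)=3n-3.
\]
This proves the theorem. \qed

\section{Appendix: normal variations at embedded ends}

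At a catenoid end, $\n_{\Ps}$ is not Lipschitz, so $v\,\n_{\Ps}$ need not be admissible when $v(p_j)\neq0$. One can still integrate the density $\mathfrak q$ of Section \ref{secQ}. We show that doing so gives the normal index.

\begin{prop}\label{normal}
Suppose that all ends are embedded. Then $Q^\perp(v)=\int_M\mathfrak q(v\,\n_{\Ps})\,\vol_{\hat g}$ is a continuous quadratic form on $W^{2,2}(\Sigma)$, and its index is $\Ind_W^\perp(\Ps)$.
\end{prop}

\begin{proof}
\textbf{Step 1: continuity.}
At an embedded end, $\Ph=\Re(\vec A/z)+\vec c\,\log|z|+(\text{smooth})$, with $\s{\vec A}{\vec A}=\s{\vec A}{\vec c}=0$. After inversion, $\hat\lambda$ and its gradient are bounded, and
\[
|\II|\leq C|\log|z||,\qquad|\nabla\II|\leq C|z|^{-1}.
\]
From \eqref{density} we get
\[
|\mathfrak q(v\,\n_{\Ps})|\leq C\Bigl(|\nabla dv|^2+|\II|^2|dv|^2+|\II|^4v^2+|\II||\nabla\II||v|\bigl(|dv|+|\II||v|\bigr)\Bigr).
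\]
Continuity follows, because $W^{2,2}(\Sigma)$ embeds in $W^{1,p}(\Sigma)$ for all $p<\infty$.

\textbf{Step 2: a dense subspace.}
Let $\w\in\D$ have end values in $V_{\mathrm{nor}}$, and write $\w=v\,\n_{\Ps}+\w^\top$. Near an end, $|\w^\top|\leq C|z||\log|z||$. Hence
\[
|\nabla dv|\leq C\bigl(|\w^\top||\nabla\II|+|\II|^2\bigr)\leq C\log^2|z|,
\]
and $v\in W^{2,2}(\Sigma)$. The functions $v$ obtained in this way take arbitrary values at the $p_j$. They also include $C_c^\infty(M)$, whose closure consists of the functions vanishing at the $p_j$. So they are dense in $W^{2,2}(\Sigma)$, and it suffices to prove that $Q^\perp(v)=Q(\w)$.

\textbf{Step 3: removal of the tangential part.}
Let $Y$ be a compactly supported vector field on $M$. Invariance under reparametrisation gives $DW(\vec\Xi)(d\vec\Xi(Y))=0$ for all $\vec\Xi$ near $\Ps$ that are smooth on $M$. Differentiate this at $\Ps$ and use \eqref{first}. We find that $d\Ps(Y)$ is $Q$-orthogonal to every admissible variation that is smooth on $M$.

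Let $\chi_\varepsilon$ be a standard cutoff, equal to $0$ on the discs $\{|z|<\varepsilon\}$ and to $1$ outside the discs $\{|z|<2\varepsilon\}$. Put $\w_\varepsilon=\w-\chi_\varepsilon\w^\top$. Then $Q(\w)=Q(\w_\varepsilon)$. The density $\mathfrak q(\w_\varepsilon)$ vanishes on the smaller discs and equals $\mathfrak q(v\,\n_{\Ps})$ outside the larger ones. On the annuli between them,
\[
|d\w_\varepsilon|\leq C|\log\varepsilon|,\qquad|\nabla d\w_\varepsilon|\leq\frac{C|\log\varepsilon|}\varepsilon,\qquad|\s{\nabla d\w_\varepsilon}{\n_{\Ps}}|\leq C\log^2\varepsilon.
\]
The last bound comes from differentiating $\s{\chi_\varepsilon\w^\top}{\n_{\Ps}}=0$ twice. By \eqref{density}, the annuli contribute $O(\varepsilon|\log\varepsilon|^3)$. Letting $\varepsilon\to0$ gives $Q(\w)=Q^\perp(v)$.
\end{proof}

\end{document}
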